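\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sH}{\mathcal H}
\newcommand{\sU}{\mathcal U}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[A nonabelian rigidity theorem]{A rigidity theorem for variations of nonabelian Hodge structure}
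\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a non-isotrivial family of curves, we prove that every monodromy-equivariant rational map from its $\SL_r$-character variety to the character variety of any other family is a morphism of the associated nonlinear Higgs bundles. If it sends the trivial local system to a variation of Hodge structure, it is graded, and algebraic on the de Rham and Dolbeault moduli spaces.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraic base, a polarized variation of Hodge structure is largely controlled by its monodromy. By the theorem of the fixed part, a morphism between the local systems underlying two such variations has flat Hodge components, so it commutes with the Kodaira-Spencer maps (see \cite[\S7]{Schmid}). For weight one, this is the basis of the comparison between homomorphisms of abelian schemes and homomorphisms of their monodromy representations \cite[\S4.4]{Deligne}. Does the monodromy control nonabelian Hodge theory in the same way?

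We work over $\C$. Let $S$ be a smooth connected quasi-projective variety, $o\in S$ and $\Gamma=\pi_1(S,o)$. Let $\beta:Y\to S$ be smooth and projective with connected fibers, and let $G$ be reductive. The group $\Gamma$ acts on the character variety $M_B(Y_o,G)$. By C. Simpson \cite{SimpsonII,SimpsonHodge}, this action is the monodromy of the nonabelian Gauss-Manin connection on $M_{dR}(Y/S,G)$, and this space is homeomorphic over $S$ to $M_{Dol}(Y/S,G)$. The graded object of the connection was computed by Y. Fu and M. Sheng.

\begin{theorem}[Fu-Sheng \cite{FS}]
The nonabelian Kodaira-Spencer map $\theta_{KS}$ sends $v\in T_sS$ to the vector field whose value at a Higgs bundle $(V,\Phi)$ is the contraction of $\Phi$ with the Kodaira-Spencer class of $v$. It makes the smooth Dolbeault moduli space a graded nonlinear Higgs bundle over $S$.
\end{theorem}

If a Beltrami form $\mu$ represents the Kodaira-Spencer class, the flow of $\theta_{KS}(v)$ replaces $\bar\partial_V$ by $\bar\partial_V+t\mu\Phi$, $t\in\C$. The flow preserves Higgs subsheaves and their degrees. So it is defined on the whole moduli space, singular points included.

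Now fix a \emph{non-isotrivial} smooth projective family $\alpha:X\to S$ of connected curves of genus $g\geq2$, and integers $r\geq 2$, $N\geq1$. Set
$$
M=M_B(X_o,\SL_r),\qquad M'=M_B(Y_o,\GL_N).
$$
The superscript $sm$ will denote the locus of irreducible, or stable, objects. We write $\mathbf 1\in M$ for the trivial representation, and $E=4\|\Phi\|^2_{L^2}$ for the energy of a harmonic bundle on a curve. A $\Gamma$-equivariant morphism $f:M\to M'$ induces a holomorphic map $f_{dR}$ of relative de Rham spaces, and a continuous map
$$
f_{Dol}:M_{Dol}(X/S,\SL_r)\to M_{Dol}(Y/S,\GL_N).
$$

\begin{theorem}\label{main}
Let $f:M\dashrightarrow M'$ be a rational map which commutes with $\Gamma$. Then $f$ is regular, and it has the following properties.
\begin{itemize}
\item[(i)] The map $f_{Dol}$ is holomorphic on $M^{sm}_{Dol}(X/S,\SL_r)$ and commutes with the flows of $\theta_{KS}$.
\item[(ii)] If the fibers of $\beta$ are curves of genus at least two, there are constants $\kappa,c\geq0$ such that $E\circ f=\kappa E+c$ over every point of $S$. One has $\kappa>0$ unless $f$ is constant.
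\item[(iii)] Suppose that $f(\mathbf 1)$ underlies a complex variation of Hodge structure on one fiber of $\beta$. Then $f_{Dol}$ is $\Gm$-equivariant. Moreover, for every $s\in S$, the maps $f_{dR}$ and $f_{Dol}$ are algebraic on $M^{sm}_{dR}(X_s,\SL_r)$ and $M^{sm}_{Dol}(X_s,\SL_r)$ respectively.
\end{itemize}
\end{theorem}

There is no restriction on $r$, $N$ or the dimension of $Y$, and the monodromy may have infinite index in the mapping class group. The conclusions of (iii) are those one expects of a map induced by an algebraic correspondence between $X$ and $Y$. Two consequences are given at the end of \S\ref{proof}. One concerns operations on local systems which commute with the mapping class group. The other says that the $\Gamma$-action on the function field of $M$ determines the curves $X_s$ when $g\geq 3$.

An equivariant map out of a point is a monodromy-invariant local system. That case is the subject of the nonabelian fixed part theorems of Katzarkov-Pantev \cite{KP} and Esnault-Kerz \cite{EK}. Invariant functions were studied for Lefschetz pencils in \cite{KPS} and \cite{Banerjee}. Lam and Litt \cite{LL} used the energy to treat families with $\theta_{KS}=0$. Li and Sheng \cite{LS} construct one half of a nonlinear Hodge correspondence, and point to monodromy which does not factor through a Lie group as a difficult case. Theorem \ref{main} concerns invariant subvarieties of $M\times M'$ which are graphs. Conjectures on arbitrary invariant subvarieties are discussed in \cite{Litt} and \cite{Lam}, and we do not settle those.

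The proof starts from the variation formulas for the energy, which are known from \cite{Toledo,Tosic,CTW,HitchinUniv}. We combine them into one sum of squares identity (Proposition \ref{square}). It shows that $E\circ f-\kappa E$ satisfies a differential inequality which is, along the fibers, the quaternionic plurisubharmonicity of Alesker-Verbitsky \cite{AV}. The main step is to show that the maximum of such a function over the Hitchin fibers is plurisubharmonic on the \emph{relative} Hitchin base. That base is an ample vector bundle over a curve, and this forces the function to be constant.

\section{Differential calculus for the energy}\label{calculus}

In this section and the next, we consider a holomorphic family of compact curves $C_s$ of genus at least two over a disc $\Delta$ with coordinate $s$. Here $M^{sm}$ stands for the manifold of irreducible representations in either $\SL_N$ or $\GL_N$; in the first case endomorphisms are traceless. Nonabelian Hodge theory identifies $\Delta\times M^{sm}$ with $M^{sm}_{Dol}(C/\Delta)$ as a smooth manifold (see \cite{CTW}). The word holomorphic refers to the product structure on $\Delta\times M^{sm}$. For the other structure we say \emph{Dolbeault holomorphic}.

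We recall the notation of \cite{HitchinSD,SimpsonHiggs}. The harmonic metric splits a flat connection as $D=\nabla+\Psi$, with $\nabla=\partial+\bar\partial$ unitary and $\Psi=\Phi+\Phi^\dagger$ Hermitian. Put $D''=\bar\partial+\Phi$ and $D'=\partial+\Phi^\dagger$. On endomorphism valued one-forms define
$$
\omega(u,v)=-i\int\tr(u\wedge v),\qquad ju=(u^\dagger)^{1,0}-(u^\dagger)^{0,1}.
$$
The operator $j$ is antilinear, $j^2=-1$, and the $L^2$ product satisfies
\begin{equation}\label{linear}
\langle u,v\rangle=\omega(u,jv),\qquad \omega(u,v)=\langle v,ju\rangle=-\langle u,jv\rangle .
\end{equation}
The harmonic space $\HH=\ker D'\cap\ker D''$ is stable under $j$. It computes the first cohomology of both $D$ and $D''$. Let $P$ be the orthogonal projection onto it. We always identify $\HH$ with the holomorphic tangent space of $M^{sm}$ through $D$. Then $\omega$ is, up to a constant, the Atiyah-Bott-Goldman form. It is holomorphic and independent of $s$. The operators $i$ and $j$ generate the hyperk\"ahler structure.

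For $u\in\HH$ we write $uF$ and $\bar uF$ for the linear and antilinear parts of the derivative of a function $F$. Let $\mu$ represent the Kodaira-Spencer class of $\partial_s$, and put
$$
w=4P(\mu\Phi).
$$
Thus $w/4$ is the harmonic representative of $\theta_{KS}(\partial_s)$. The following two lemmas are known (see \cite{HitchinSD,CTW,HSZ,HitchinUniv}). We prove them because the exact constants matter.

\begin{lemma}\label{CR}
A smooth function $F$ is Dolbeault holomorphic if and only if
\begin{equation}\label{CReq}
\bar uF=(ju)F\quad\text{for all }u\in \HH,\qquad F_{\bar s}=-\tfrac12(jw)F .
\end{equation}
In that case $uF=\frac12\ell(u)$, where $\ell$ is the fiberwise differential of $F$ on $H^1(D'')$.
\end{lemma}

\begin{proof}
Let $F$ be Dolbeault holomorphic. Under the variation $\dot D=u\in\HH$ the metric stays harmonic to first order. The Higgs bundle therefore varies by the class
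$$
\dot\nabla^{0,1}+\dot\Phi=\tfrac12(u-u^\dagger)^{0,1}+\tfrac12(u+u^\dagger)^{1,0}=\tfrac12(u+ju).
$$
Hence $uF=\frac12\ell(u)$ and $\bar uF=\frac12\ell(ju)$.

Next fix the representation and vary $s$, say near $0$. We keep the metric fixed by a gauge transformation, so that $\dot D=D\dot k$ with $k$ Hermitian. The projection onto forms of type $(1,0)$ on $C_s$ is
\begin{equation}\label{proj}
p_s\xi=\xi^{1,0}+s\mu\xi^{1,0}-\bar s\bar\mu\xi^{0,1}+O(|s|^2).
\end{equation}
It follows that
$$
(\partial_{\bar s}\nabla)^{0,1}+\partial_{\bar s}\Phi=-j(\mu\Phi)+D'k_{\bar s}.
$$
This form is $D''$-closed, being a deformation of the Higgs bundle, and it is visibly $D'$-closed. So it is harmonic and equals $-jw/4$. The differential of $F$ is complex linear in $(\dot s,\dot\nabla,\dot\Phi)$, whence $F_{\bar s}=-\ell(jw)/4$.

Conversely, the vectors $\bar u-ju$ and $\partial_{\bar s}+\frac12jw$ span a space of dimension $\dim M^{sm}+1$. So they span all Dolbeault vectors of type $(0,1)$.
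\end{proof}

\begin{lemma}\label{energy}
The energy $E=2\|\Psi\|^2$ satisfies
\begin{gather*}
uE=2\langle u,\Psi\rangle,\qquad u\bar vE=\langle u,v\rangle,\qquad E_s=4\omega(\Phi,\mu\Phi)=\omega(\Phi,w),\\
uE_s=\omega(u,w),\qquad \bar uE_s=-\langle w,u\rangle,\qquad E_{s\bar s}=\tfrac12|w|^2,
\end{gather*}
where $u\bar vE$ denotes the Levi form. For each $s$, the form $\re\omega$ has a canonical primitive on $M^{sm}$.
\end{lemma}

\begin{proof}
Fix a Hermitian metric, and let $\mathcal Z$ be the set of irreducible flat connections for which it is harmonic. On the affine space of all connections, $\tilde E=2\|\Psi\|^2$ has $\partial\tilde E(u)=2\langle u,\Psi\rangle$ and Levi form $\langle\,,\rangle$. On $\mathcal Z$ we have $D^*\Psi=0$, so $\partial\tilde E$ vanishes on $D$-exact forms. Thus $\partial\tilde E|_{\mathcal Z}$ is the pullback of $\partial E$. This is the first formula, and applying $d$ gives the second.

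Similarly, the real one-form $u\mapsto\omega(\Psi,\frac12(u-u^\dagger))$ has differential $\re\omega$. It is invariant under unitary gauge transformations and vanishes along their orbits, because $\nabla\Psi=0$. So it descends to $M^{sm}$.

We have $E=2\omega(\Psi,(2p_s-1)\Psi)$, and $E$ is stationary with respect to the metric. Then \eqref{proj} gives $E_s=4\omega(\Phi,\mu\Phi)$. This equals $\omega(\Phi,w)$, since $\Phi$ and $\mu\Phi$ are $D''$-closed. So $E_s$ is a multiple of the Serre pairing of $\tr\Phi^2$ with the Kodaira-Spencer class. It is Dolbeault holomorphic, with $\ell(u)=8\omega(u,\mu\Phi)=2\omega(u,w)$. The last three formulas follow from Lemma \ref{CR} and \eqref{linear}.
\end{proof}

In particular, the Cauchy-Schwarz inequality gives
\begin{equation}\label{logpsh}
|E_s|^2\leq\tfrac12E\,E_{s\bar s}.
\end{equation}

Given tangent vectors $u,v$ at a point, extend them as constant vector fields in holomorphic coordinates on $M^{sm}$, and set
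$$
Z_+=\partial_s+u,\qquad Z_-=\partial_s+\bar v,\qquad \sH_{u,v}=Z_+\bar Z_++Z_-\bar Z_- .
$$
The first summand is a Levi form on $\Delta\times M^{sm}$. The second is a Levi form for the structure in which $\Delta$ is replaced by its conjugate. Hence $\sH_{u,v}$ does not depend on the coordinates, and it is compatible with pullback by holomorphic maps which are independent of $s$.

\begin{proposition}\label{square}
For all $u,v\in\HH$,
$$
\sH_{u,v}E+2\re\omega(u,v)=|u-jv-w|^2 .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{energy} and \eqref{linear},
\begin{align*}
\sH_{u,v}E&=2E_{s\bar s}+2\re(\bar uE_s+vE_s)+|u|^2+|v|^2\\
&=|w|^2-2\re\langle w,u-jv\rangle+|u|^2+|jv|^2 .
\end{align*}
Add $2\re\omega(u,v)=-2\re\langle u,jv\rangle$.
\end{proof}

\section{Null-subharmonic functions}

\begin{definition}
A pair $(u,v)$ is \emph{null} if $u-jv=w$. A smooth real function $\varphi$ on an open subset of $\Delta\times M^{sm}$ is \emph{null-subharmonic} if $\sH_{u,v}\varphi\geq0$ for every null pair at every point.
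\end{definition}

Replacing $\partial_s$ by $a\partial_s$ replaces $(u,v,w)$ by $(au,\bar av,aw)$. So the notion is independent of the coordinate $s$.

\begin{lemma}\label{fiber}
A null-subharmonic function is subharmonic on each fiber $\{s\}\times M^{sm}$, for the metric $\langle\,,\rangle$.
\end{lemma}

\begin{proof}
Use the null pairs $(w+tjv,tv)$ and let $t\to+\infty$. The Levi form of $\varphi$ at $v$ plus its Levi form at $jv$ is then nonnegative. Sum over an orthonormal basis.
\end{proof}

Let $B\to\Delta$ be the relative Hitchin base and $h:M_{Dol}(C/\Delta)\to B$ the Hitchin map. It is proper. Over the locus $B^\circ$ of smooth spectral curves, $h$ is a submersion, and its fibers are Lagrangian and lie in the stable locus \cite{HitchinInt}. The deformation $\mu\Phi$ does not change $\Phi$. Therefore
\begin{equation}\label{wF}
wF=0
\end{equation}
whenever $F$ is the pullback by $h$ of a local holomorphic function on $B$.

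\begin{proposition}\label{harmonic}
For such a function $F$, one has $\sH_{u,v}F=0$ for every null pair.
\end{proposition}

\begin{proof}
Choose holomorphic Darboux coordinates $z$ for $\omega$. For a smooth function $A$, define a vector field $x_A$ of type $(1,0)$ by $yA=\omega(y,x_A)$ for all $y$. Put
$$
\{A,A'\}=x_A(A')=\omega(x_A,x_{A'}).
$$
This is the constant Poisson bracket in $z$, with $\bar z,s,\bar s$ as parameters. It obeys the Jacobi identity, and $Z_\pm$ are derivations of it. For a constant vector $y$ let $\lambda_y=\omega(z,y)$. Lemma \ref{energy} says that
\begin{equation}\label{ham}
x_{\lambda_y}=y,\qquad x_{\bar yE}=jy,\qquad x_{E_s}=w,\qquad x_{E_{\bar s}}=-jw .
\end{equation}
Define
$$
A_+=\bar uE+\tfrac12E_{\bar s},\qquad A_-=\lambda_v+\tfrac12E_{\bar s},\qquad K=\lambda_u-\bar vE-E_s .
$$
By \eqref{CReq} and \eqref{wF}, the following hold on the whole chart:
$$
\bar Z_\pm F=\{A_\pm,F\},\qquad (Z_+-Z_-)F=\{K,F\}.
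$$
At the point where $(u,v)$ is null, we have $x_K=u-jv-w=0$ and $x_{A_+}+x_{A_-}=jx_K=0$. At this point, therefore,
\begin{align*}
\sH_{u,v}F&=\{Z_+A_++Z_-A_-,F\}+\{A_+,\{K,F\}\}\\
&=\{Z_+A_++Z_-A_-+\{A_+,K\},F\}.
\end{align*}
The second line uses the Jacobi identity and $x_K=0$. We compute the first argument of the last bracket on the whole chart. Since $\{A_+,K\}=-uA_++(jv+w)A_+$, it equals
$$
\bar uE_s+E_{s\bar s}+\tfrac12\overline{vE_s}+\langle jv+w,u-\tfrac12w\rangle .
$$
The first three terms are $-\langle w,u\rangle+\frac12|w|^2+\frac12\langle jv,w\rangle$. So the sum is $\langle jv,u\rangle=-\overline{\omega(u,v)}$. This is a constant, and its bracket with $F$ vanishes.
\end{proof}

\begin{corollary}\label{lift}
Let $x\in h^{-1}(B^\circ)$, and let $\zeta$ be a $(1,0)$-vector at $h(x)$ which projects to $\partial_s$. There is a null pair $(u,v)$ at $x$ such that
$$
\sH_{u,v}(\eta\circ h)=2\,\partial\bar\partial\eta(\zeta,\bar\zeta)
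$$
for every real $C^2$ function $\eta$ near $h(x)$.
\end{corollary}

\begin{proof}
Let $s,F_1,\dots,F_n$ be holomorphic coordinates on $B$. The subspace $\Lambda=\{b\in\HH: bF_a=0\text{ for all }a\}$ is Lagrangian for $\omega$, so $j\Lambda=\Lambda^\perp$. For $b\in\Lambda$, the pair
$$
u=\tfrac12w+jb,\qquad v=\tfrac12jw+b
$$
is null. By \eqref{CReq} and \eqref{wF}, at $x$ we have
$$
\bar Z_\pm F_a=\mp bF_a=0,\qquad Z_\pm F_a=\partial_sF_a+(jb)F_a .
$$
Since $h$ is a submersion, we can choose $b$ so that $h_*Z_+=h_*Z_-=\zeta$. Apply the chain rule. The terms containing first derivatives of $\eta$ vanish by Proposition \ref{harmonic}.
\end{proof}

\section{A Liouville theorem}\label{liouvillesection}

We return to the family $\alpha$ and to $M$. In this section $S$ is a curve, and $\alpha$ extends to a stable family $\bar\alpha:\bar X\to\bar S$ over its smooth completion. This can always be arranged by a finite base change. The Hitchin base extends to the vector bundle
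$$
\bar B=\bigoplus_{d=2}^r\bar\alpha_*\omega_{\bar X/\bar S}^{\otimes d}.
$$
It is ample, because $\alpha$ is not isotrivial \cite{EV}.

Let $U\subset M^{sm}$ be a nonempty $\Gamma$-invariant Zariski open set. Put $\sU=(\tilde S\times U)/\Gamma$, where $\tilde S$ is the universal cover. We call a function $\varphi$ on $\sU$ \emph{moderate} if, over each compact subset of $S$, one has $\varphi\leq C(1+E)$ for some constant $C$. For $b\in B$ define
$$
\hat\varphi(b)=\limsup_{x\in\sU,\ h(x)\to b}\varphi(x).
$$

\begin{proposition}\label{push}
If $\varphi$ is moderate and null-subharmonic, then $\hat\varphi$ is plurisubharmonic on $B$. For almost every $b$, it is the supremum of $\varphi$ on $h^{-1}(b)\cap\sU$.
\end{proposition}

\begin{proof}
Let $V$ be a small ball in $B^\circ$. Choose a nonzero regular function $p$ on $M$ which vanishes outside $U$, scaled so that $|p|\leq1$ on $h^{-1}(V)$. For $\epsilon>0$, the function $\varphi_\epsilon=\varphi+\epsilon\log|p|$ is upper semicontinuous on $h^{-1}(V)$, with value $-\infty$ where $p=0$. It is null-subharmonic where $p\neq0$. Let $m_\epsilon(b)$ be its maximum on $h^{-1}(b)$. This is upper semicontinuous, as $h$ is proper.

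Suppose that a $C^2$ function $\eta$ touches $m_\epsilon$ from above at $b$. Then $\varphi_\epsilon-\eta\circ h$ has a local maximum at a point of $h^{-1}(b)$ where $p\neq0$. There we have
$$
\sH_{u,v}(\eta\circ h)\geq\sH_{u,v}\varphi_\epsilon\geq0
$$
for all null pairs. By Corollary \ref{lift}, the Levi form of $\eta$ at $b$ is nonnegative on all nonvertical vectors, hence on all vectors. By the usual characterization through test functions, $m_\epsilon$ is plurisubharmonic.

As $\epsilon\to0$, $m_\epsilon(b)$ increases to the supremum of $\varphi$ on $h^{-1}(b)\cap\{p\ne0\}$. The upper regularization of this limit is $\hat\varphi$. So $\hat\varphi$ is plurisubharmonic on $B^\circ$ and agrees with the limit almost everywhere. Finally, $\hat\varphi$ is locally bounded above on $B$, and $h^{-1}(B^\circ)\cap\sU$ is dense in $\sU$. Thus $\hat\varphi$ is the plurisubharmonic extension of its restriction to $B^\circ$.
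\end{proof}

At a point of $\bar S\setminus S$, which we call a cusp, take a coordinate $t=e^{2\pi i\tau}$ defined for $|t|\leq1$. Put $y=\im\tau$ and
$$
\delta(R)=\max\Big(0,\ \limsup_{y\to\infty}\frac1y\sup\{\varphi:\ \im\tau=y,\ E\leq R\}\Big)\in[0,\infty].
$$

\begin{theorem}\label{liouville}
There is a constant $R_0$ with the following properties. Let $\varphi$ be moderate and null-subharmonic on $\sU$.
\begin{itemize}
\item[(a)] At each cusp, $\delta(R)\leq\delta(R_0)$ for all $R$.
\item[(b)] If $\delta(R_0)=0$ at every cusp, then $\varphi$ is constant.
\end{itemize}
\end{theorem}

\begin{proof}
Trivialize the summands of $\bar B$ near a cusp, and put $|a|=\max_d\|a_d\|^{1/d}$. By Lemma \ref{cusp}, for $y\geq1$ we have on $h^{-1}(t,a)$
\begin{equation}\label{compare}
C_0^{-1}|a|^2\leq E\leq C_0(1+y^2|a|^2),
\end{equation}
with one constant $C_0$ for all cusps. Take $R_0=3C_0$. Let $m(y,\varrho)$ be the maximum of $\hat\varphi$ on the set $|t|=e^{-2\pi y}$, $|a|\leq e^\varrho$. By Proposition \ref{push}, $m$ is a convex function of $(y,\varrho)$. From \eqref{compare} and moderateness,
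$$
m(y,-\log y)\leq(\delta(R_0)+o(1))y,\qquad m(1,\varrho)\leq C(1+e^{2\varrho}).
$$
Fix $\varrho$ and put $y'=4y-3$. Convexity gives
\begin{align*}
m(y,\varrho)&\leq\tfrac14m(y',-\log y')+\tfrac34m\big(1,\tfrac43\varrho+\tfrac13\log y'\big)\\
&\leq(\delta(R_0)+o(1))y+O(y^{2/3}).
\end{align*}
Together with the first inequality of \eqref{compare}, this proves (a).

If $\delta(R_0)=0$, the convex function $m(\cdot,\varrho)$ is nonincreasing. So under the hypothesis of (b), $\hat\varphi$ is locally bounded above on $\bar B$, and it extends to a plurisubharmonic function there.

An ample bundle on a projective curve carries a Hermitian metric of positive curvature \cite{Umemura}. Consider the maximum of $\hat\varphi$ on a closed ball bundle in $\bar B$ for such a metric. By positivity, through each boundary point there is a local holomorphic section whose other points lie in the open ball bundle. Hence the maximum is attained in the interior. It follows that $\hat\varphi$ is a constant $c$.

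Thus $\varphi\leq c$. For almost every $s$, there is $b\in B^\circ$ over $s$ such that the supremum of $\varphi$ on $h^{-1}(b)\cap\sU$ is $c$. By Lemma \ref{fiber}, $\varphi(s,\cdot)$ is subharmonic on $U$. Being bounded above, it extends subharmonically across the analytic set $M^{sm}\setminus U$. The extension attains the value $c$ on the compact set $h^{-1}(b)\subset M^{sm}$, so it is constant. By continuity, $\varphi=c$ for all $s$.
\end{proof}

\section{Symplectic forms and invariant hypersurfaces}

The variety $M$ is irreducible and normal (see \cite[\S11]{SimpsonII}), and $M\setminus M^{sm}$ has codimension at least two. We need the following known facts on its topology.

\begin{lemma}\label{betti}
One has $H^1(M^{sm},\C)=0$ and $\dim H^2(M^{sm},\C)=1$.
\end{lemma}

\begin{proof}
Suppose $(g,r)\neq(2,2)$. The cotangent bundle of the moduli space of stable bundles is open in $M^{sm}_{Dol}$. Its complement has codimension at least two, and so does the nonstable locus in the stack of $\SL_r$-bundles \cite[Theorem II.6]{Faltings}. So the groups in question are those of this stack, which are computed in \cite{AB}.

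If $(g,r)=(2,2)$, the sixfold $M$ has quotient singularities outside finitely many points. So $H^i(M^{sm})=IH^i(M)$ for $i\leq2$. The intersection Poincar\'e polynomial of $M$ is $1+t^2+17t^4+17t^6$ by \cite{Felisetti}.
\end{proof}

Assume now that the fibers of $\beta$ are curves of genus at least two, and let $f:M\to M'$ be a morphism. Let $U\subset M^{sm}$ be the largest Zariski open set on which, locally in the analytic topology,
$$
f=f_1\oplus\dots\oplus f_m
$$
with $f_i$ a holomorphic map to $M_B^{sm}(Y_o,\GL_{N_i})$. Repetitions are allowed. The set $U$ is nonempty. Indeed, the direct sum maps $\prod M^{sm}_B(Y_o,\GL_{N_i})\to M'$ are quasi-finite and jointly surjective. The reduced pullback of one of them dominates $M$, and so is generically \'etale over $M$.

The $f_i$ are unique up to order. On $U$ we therefore have well-defined objects
$$
\psi=E\circ f=\sum_iE\circ f_i,\qquad \omega'=\sum_if_i^*\omega .
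$$
Since $f$ is given by polynomials, Lemma \ref{growth} shows that
\begin{equation}\label{moderate}
0\leq\psi\leq C(1+E),
\end{equation}
locally uniformly in $s$.

\begin{proposition}\label{kappa}
There is a real number $\kappa$ with $\omega'=\kappa\omega$. Moreover, the class of $\omega$ is nonzero on every nonempty Zariski open subset of $M^{sm}$.
\end{proposition}

\begin{proof}
Fix $s$. By \eqref{linear}, $|\omega(u,v)|^2\leq|u|^2|v|^2-|\langle u,v\rangle|^2$, and the same holds on a product of moduli spaces. In any holomorphic coordinates on $U$, Lemma \ref{energy} then gives
\begin{equation}\label{wirtinger}
|\omega'_{ab}|^2\leq\psi_{a\bar a}\psi_{b\bar b}-|\psi_{a\bar b}|^2 .
\end{equation}
The function $\psi$ is plurisubharmonic on $U$ and locally bounded on $M^{sm}$, so it extends plurisubharmonically.

Choose a normal crossing compactification $\bar M$ of $M^{sm}$. In a chart of $\bar M$, write the boundary coordinates as $e^{2\pi i\zeta_a}$. By Lemma \ref{growth}, $\psi=O((1+|\im\zeta|)^2)$. Apply the Chern-Levine-Nirenberg inequality \cite[III.3]{Demailly} to $(dd^c\psi)^2$ on polydiscs of fixed size in the new coordinates. By \eqref{wirtinger}, the coefficients of $\omega'$ have local $L^2$ norms $O((1+|\im\zeta|)^2)$. Hence they extend holomorphically across $M^{sm}\setminus U$, and they obey the same bound pointwise. These are the coefficients in a logarithmic frame. As their growth is logarithmic, they also extend across the boundary.

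So $\omega'$ is a logarithmic form on $\bar M$. The case $f=\mathrm{id}$ shows the same for $\omega$. Logarithmic forms inject into the cohomology of $M^{sm}$, and into that of any nonempty Zariski open subset \cite[\S3.2]{Deligne}. This proves the second assertion. With Lemma \ref{betti}, it gives $\omega'=\kappa\omega$ for some $\kappa\in\C$. By Lemma \ref{energy}, both $\re\omega$ and $\re\omega'$ are exact on $U$. The classes of $\omega$ and $\omega'$ on $U$ are thus purely imaginary, and $\kappa$ is real.
\end{proof}

\begin{proposition}\label{hypersurface}
No algebraic hypersurface of $M$ is invariant under $\Gamma$.
\end{proposition}

\begin{proof}
We may assume that $S$ is as in \S\ref{liouvillesection}. Let $Z$ be an invariant hypersurface. Its class in $H^2(M^{sm},\C)$ vanishes on $M^{sm}\setminus Z$, while the generator $[\omega]$ does not. So the class is zero. Since $H^1(\bar M,\C)=0$, a multiple of $Z$ is the divisor of a regular function $p$. Units on $M^{sm}$ are constant by Lemma \ref{betti}. Thus $\Gamma$ changes $\log|p|$ by an additive character.

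Every class in $H^1(S,\R)$ is represented by the real part of a logarithmic one-form $\xi$ on $\bar S$ with purely imaginary residues. So for a suitable $\xi$, the function $\varphi=\log|p|-\re\int\xi$ on $\tilde S\times(M^{sm}\setminus Z)$ is $\Gamma$-invariant. It is killed by all $\sH_{u,v}$, and it is moderate by Lemma \ref{growth}.

At a cusp, $\re\int\xi$ is bounded on the strip $|\re\tau|\leq1$, $y\geq1$. On this strip, Lemmas \ref{growth} and \ref{harnack} give
$$
\varphi(\tau,z)\leq C\sqrt{1+E(i,z)}\leq C'\sqrt{y\,(1+E(\tau,z))}.
$$
By Theorem \ref{liouville}, $\varphi$ is constant. This is absurd.
\end{proof}

\section{The proof}\label{proof}

We now prove Theorem \ref{main}. Since $M$ is normal and $M'$ is affine, the locus where $f$ is undefined is empty or a hypersurface. It is invariant, so $f$ is regular by Proposition \ref{hypersurface}.

Until further notice the fibers of $\beta$ are curves of genus at least two. We keep the notation $U,f_i,\psi,\kappa$ of the previous section. The set $U$ is invariant, and $\psi$ descends to $\sU$. For a tangent vector of $S$, let $w_i$ be the vector of \S\ref{calculus} on the target of $f_i$.

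Any two points of $S$ lie on an irreducible curve over which $\alpha$ is not isotrivial. So, to prove that a function on $\sU$ is constant, we may always assume that $S$ is as in \S\ref{liouvillesection}.

\begin{proposition}\label{constant}
The function $\varphi=\psi-\kappa E$ is constant. On $\sU$ one has
\begin{equation}\label{commute}
df_i\circ j=j\circ df_i,\qquad df_i(w)=w_i .
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition \ref{square} to the source and to the target of each $f_i$, and use $\omega'=\kappa\omega$ with $\kappa$ real. For a null pair $(u,v)$ on the source we obtain
\begin{equation}\label{defect}
\sH_{u,v}\varphi=\sum_i|df_i(u)-j\,df_i(v)-w_i|^2 .
\end{equation}
Thus $\varphi$ is null-subharmonic. It is moderate by \eqref{moderate}. It remains to check that $\delta=\delta(R_0)$ vanishes at each cusp. Note that $\delta(R)$ is the same for $\varphi$ and for $\psi$. By \eqref{logpsh} and Cauchy-Schwarz, $\log(1+\psi(\tau,z))$ is subharmonic in $\tau$ for each $z\in U$.

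We first show that $\delta$ is finite. Fix $\tau_0$ with $y_0=\im\tau_0\geq1$. The line $\im\tau=1$ covers a compact subset of $S$. On this line, \eqref{moderate} and Lemma \ref{harnack} give
$$
\log(1+\psi(\tau,z))\leq\log\Big(C\,(1+E(\tau_0,z))\,\frac{|\tau-\bar\tau_0|^2}{y_0}\Big).
$$
The right side is harmonic on the half-plane $\im\tau\geq1$. The left side is $O(1+\log|\tau|)$ there, by Lemma \ref{harnack} for $\beta$. By the Phragm\'en-Lindel\"of principle the inequality holds on the whole half-plane. At $\tau=\tau_0$ it reads $1+\psi\leq4Cy_0(1+E)$. So $\delta<\infty$.

Suppose $\delta>0$. Then there are $\tau_n$ and $z_n\in U$ with
$$
y_n=\im\tau_n\to\infty,\qquad E(\tau_n,z_n)\leq R_0,\qquad \psi(\tau_n,z_n)/y_n\to\delta .
$$
On the circle $|\tau-\tau_n|=y_n/2$, Lemma \ref{harnack} gives $E(\tau,z_n)\leq13R_0$. By Theorem \ref{liouville}(a), we have $\psi(\tau,z_n)\leq(\delta+o(1))\im\tau$ on this circle. The mean value inequality for $\log(1+\psi)$ yields in the limit
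$$
0\leq\int_0^{2\pi}\log\big(1+\tfrac12\sin\vartheta\big)\,d\vartheta .
$$
This is false, by strict concavity of the logarithm. So $\delta=0$, and $\varphi$ is constant by Theorem \ref{liouville}(b).

Now the right side of \eqref{defect} vanishes, for any disc in the original base $S$. Taking $(u,v)=(w,0)$ gives $df_i(w)=w_i$. Taking $(u,v)=(w+jv,v)$ then gives the other identity.
\end{proof}

By continuity, $E\circ f=\kappa E+c$ on all of $M$, and $c=E(f(\mathbf 1))\geq0$. Taking Levi forms gives $\sum|df_i(u)|^2=\kappa|u|^2$. This proves (ii).

By \eqref{commute} and Lemma \ref{CR}, applied in each direction of $S$, the $f_i$ are Dolbeault holomorphic. So $f_{Dol}$ is holomorphic on $\sU$. It is continuous, and the complement of $\sU$ is a locally finite union of submanifolds of real codimension at least two. Such a set is removable, so $f_{Dol}$ is holomorphic on the whole stable locus. By \eqref{commute} again, it commutes with the flows of $\theta_{KS}$ for small times on $\sU$. Analytic continuation in time and continuity prove (i).

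We turn to the grading. The circle action $\Phi\mapsto e^{it}\Phi$ is generated by $iP(\Phi-\Phi^\dagger)$. By Lemma \ref{energy}, this vector is $\frac i2x_E$, where
$$
x_E=2jP\Psi=2P(\Phi-\Phi^\dagger),\qquad |x_E|^2\leq2E .
$$
So the failure of equivariance is measured by
$$
\nu=(\nu_i),\qquad \nu_i=x_E\circ f_i-df_i(x_E).
$$

\begin{proposition}\label{graded}
The function $|\nu|^2=\sum|\nu_i|^2$ is constant on $\sU$. If $f(\mathbf 1)$ underlies a variation of Hodge structure on one fiber, then $f_{Dol}$ is $\Gm$-equivariant.
\end{proposition}

\begin{proof}
In Darboux coordinates, \eqref{ham} says that $\bar y\,x_E=jy$, $\partial_sx_E=w$ and $\partial_{\bar s}x_E=-jw$. By \eqref{commute}, each $\nu_i$ is therefore holomorphic and independent of $s$.

For small $\zeta\in\C$, consider the holomorphic maps $f_{i,\zeta}=f_i+\zeta\nu_i$ in local coordinates. Fix a null pair $(u,v)$. By Proposition \ref{square}, the function
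$$
\zeta\mapsto\sum_i\Big(\sH_{u,v}(E\circ f_{i,\zeta})+2\re f_{i,\zeta}^*\omega(u,v)\Big)
$$
is nonnegative, and it vanishes at $\zeta=0$. Its second term is harmonic in $\zeta$. Applying $\partial_\zeta\partial_{\bar\zeta}$ at $0$ gives $\sH_{u,v}|\nu|^2\geq0$. By (ii), we have $|\nu|^2\leq C(1+E)$ over all of $S$. So $|\nu|^2$ is constant by Theorem \ref{liouville}.

Suppose that $f(\mathbf 1)$ underlies a variation of Hodge structure on $Y_s$. For its harmonic bundle, $\Phi-\Phi^\dagger=Dk$ with $k$ a multiple of the grading operator. Choose $z_n\in U$ tending to $\mathbf 1$. Then $|x_E(z_n)|\to0$. After passing to a subsequence and applying unitary gauge transformations, the harmonic bundles $(D_n,\Phi_n)$ of $f(z_n)$ converge to that of $f(\mathbf 1)$ \cite[\S7]{SimpsonII}. Harmonic projection kills $D_nk$, so
$$
\sum_i|x_E(f_i(z_n))|^2\leq4\|\Phi_n-\Phi_n^\dagger-D_nk\|^2\longrightarrow0 .
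$$
Thus $\nu=0$. So $f_{Dol}$ commutes with small rotations on $\sU$, and hence with $\Gm$ by analytic continuation and continuity.
\end{proof}

\begin{proposition}\label{algebraic}
If $f_{Dol}$ is $\Gm$-equivariant, then $f_{dR}$ and $f_{Dol}$ are algebraic on the stable locus of each fiber.
\end{proposition}

\begin{proof}
Fix $s$. By \cite[\S4]{SimpsonHodge}, sending a harmonic bundle and $\lambda\in\C$ to the $\lambda$-connection $(\bar\partial+\lambda\Phi^\dagger,\lambda\partial+\Phi)$ identifies the part $M^{sm}\times\C$ of the twistor space with $M^{sm}_{Hod}(X_s)$. The $df_i$ commute with $i$ and $j$. So $f\times\mathrm{id}$ defines a holomorphic map from the open subset $U\times\C$ to $M_{Hod}(Y_s)$.

For $|\lambda|=1$, the $\lambda$-connection above is $\lambda$ times the flat connection attached to the Higgs field $\lambda^{-1}\Phi$. By equivariance, our map agrees there with the $\Gm$-equivariant extension of $f_{dR}$. By the identity theorem they agree for all $\lambda\neq0$.

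Remove the nilpotent cone from $M_{Hod}(X_s)$ and divide by $\Gm$. This gives a compactification of $M_{dR}(X_s)$ by one irreducible divisor \cite[\S11]{SimpsonHodge}. Pull back by $f_{dR}$ a rational function on the Zariski closure of its image. We get a meromorphic function on $M_{dR}(X_s)$ which, by the above, extends meromorphically across a nonempty open part of the boundary. By the Levi-Thullen extension theorem \cite{Siu}, it extends across the whole boundary, so it is rational. Thus $f_{dR}$ is rational and holomorphic on a smooth variety, hence regular.

The same argument applies to $f_{Dol}$, with $M_{Dol}\times\mathbb A^1$ and the diagonal action in place of $M_{Hod}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The theorem is now proved when $\beta$ is a family of curves of genus at least two. In general, take relative complete intersections of high degree in $Y\times\mathbb P^1$. Zariski locally on $S$, this gives such a family $C$ and an $S$-morphism $C\to Y$ which is surjective on the fundamental groups of the fibers.

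Pullback to $C$ is an injective morphism on the Betti, de Rham and Dolbeault moduli spaces. It is compatible with the correspondences between them and with $\Gm$. It is also compatible with the flows of $\theta_{KS}$, by functoriality of Kodaira-Spencer classes. So the commutation statements for $Y$ follow from those for $C$. Here the $\Gm$-equivariance spreads from one dense open subset of $S$ to all of $S$ by continuity.

Finally, consider a continuous map from a smooth variety whose composite with an injective morphism is holomorphic, respectively algebraic. Its graph is analytic, respectively algebraic. By normality of the source, the map is itself holomorphic, respectively algebraic.
\end{proof}

\begin{example}
Let $Z$ be a smooth projective family over $S$, with $S$-morphisms $a:Z\to X$ and $b:Z\to Y$, where $b$ is smooth. For an algebraic representation $\sigma$ of $\SL_r$, the semisimplification of $R^kb_*a^*(\sigma\circ\rho)$ defines an equivariant rational function of $\rho$. These are the maps which come from geometry.

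The hypothesis in (iii) is needed. Take $Y=X\times T$ with $T$ an elliptic curve, and $f(\rho)=\rho\boxtimes\chi$ with $\chi$ a nonunitary character. Non-isotriviality is needed too. For a constant family, the automorphism of $M$ induced by a Dehn twist is equivariant but does not satisfy (ii).
\end{example}

\begin{corollary}
Let $\Sigma$ be a closed surface of genus at least two, and let
$$
f:M_B(\Sigma,\SL_r)\dashrightarrow M_B(\Sigma,\GL_N)
$$
be a rational map commuting with a finite index subgroup of the mapping class group. Then $f$ is regular, and for every complex structure on $\Sigma$ it is holomorphic on stable Higgs bundles. If $f(\mathbf 1)$ underlies a variation of Hodge structure for one complex structure, then for every complex structure $f$ takes variations of Hodge structure to variations of Hodge structure.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the universal curve over a finite cover of $\mathcal M_g$. Variations of Hodge structure are the fixed points of $\Gm$ \cite{SimpsonHiggs}.
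\end{proof}

\begin{corollary}
Suppose that $g\geq3$ and that $\beta$ is a family of curves. If $M_B(X_o,\SL_r)$ and $M_B(Y_o,\SL_r)$ are $\Gamma$-equivariantly birational, then $X_s\cong Y_s$ for every $s\in S$.
\end{corollary}

\begin{proof}
The genera agree by dimension. By (ii) and Lemma \ref{growth}, the birational map is a proper morphism of normal affine varieties. So it is an isomorphism, and $c=0$. Then $f_{Dol}$ identifies the loci $E=0$, which are the moduli spaces of semistable $\SL_r$-bundles on $X_s$ and $Y_s$. These are normal projective varieties, so by (i) they are isomorphic. Apply the Torelli theorem of \cite{KoP}.
\end{proof}

\section{Appendix: Estimates for the energy}

We collect some standard estimates. All curves have genus at least two, and $a_d$ denotes the coefficient of degree $d$ of the characteristic polynomial of $\Phi$. The energy is continuous on the character variety \cite[\S7]{SimpsonII}. With respect to the hyperbolic metric,
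\begin{equation}\label{sup}
\sup|\Phi|^2\leq C\big(1+\max_d\sup|a_d|^{2/d}\big),
\end{equation}
where $C$ depends only on the rank (compare \cite[Lemma 2.7]{SimpsonHiggs}). Indeed, at a maximum of $|\Phi|$ the Bochner formula gives $|[\Phi,\Phi^\dagger]|\leq C|\Phi|$. For a matrix with eigenvalues $\lambda_i$ one has $|\Phi|^2\leq\sum|\lambda_i|^2+C|[\Phi,\Phi^\dagger]|$, and \eqref{sup} follows. In the other direction, $\int|a_d|^{2/d}\leq CE$.

\begin{lemma}\label{harnack}
For a holomorphic family of curves over the upper half-plane,
$$
E(\tau,z)\leq\frac{|\tau-\bar\tau_0|^2}{\im\tau\,\im\tau_0}\,E(\tau_0,z).
$$
\end{lemma}

\begin{proof}
Let $d$ be the distance from $\tau_0$ to $\tau$ for the metric of curvature $-1$. The Teichm\"uller metric is the Kobayashi metric \cite{Royden}. So the two marked curves are related by an $e^d$-quasiconformal map, which multiplies energies by at most $e^d$. The harmonic metric minimizes the energy. The displayed factor is $4\cosh^2(d/2)\geq e^d$.
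\end{proof}

\begin{lemma}\label{growth}
Fix a closed embedding of the character variety in an affine space. Locally uniformly in $s$,
$$
C^{-1}\log(2+\|z\|)\leq1+\sqrt{E(s,z)}\leq C\log(2+\|z\|).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{harnack} we may fix $s$. Fix generators $\gamma_i$ of the fundamental group. Let $n(z)$ be the infimum of $\max_i\|\rho(\gamma_i)^{\pm1}\|$ over all $\rho$ with character $z$. By \eqref{sup}, we have $\sup|\Psi|\leq C(1+\sqrt E)$. Parallel transport gives $\log n(z)\leq C(1+\sqrt E)$, and the first inequality follows.

The function $n$ is semialgebraic, and we have just seen that it is locally bounded. So it is bounded by a polynomial in $\|z\|$. Given $\rho$, geodesic interpolation on a fixed triangulation produces an equivariant map to the symmetric space whose Lipschitz constant is at most $C\log\max_i\|\rho(\gamma_i)^{\pm1}\|$. Its energy bounds $E(s,z)$ from above.
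\end{proof}

\begin{lemma}\label{cusp}
The inequalities \eqref{compare} hold near a cusp of a stable family.
\end{lemma}

\begin{proof}
For the lower bound, integrate $|a_d|^{2/d}$ over the complement of small neighborhoods of the nodes. The integral is continuous in $(t,a_d)$ up to $t=0$, and it is positive when $\|a_d\|=1$.

For the upper bound, near a node the hyperbolic metric of $X_t$ is bounded below by a multiple of $y^{-1}|dz/z|$. Away from the nodes it is bounded below uniformly \cite{Wolpert}. So $\sup|a_d|^{2/d}\leq Cy^2\|a_d\|^{2/d}$. Now use \eqref{sup} and the constancy of the hyperbolic area.
\end{proof}

\end{document}
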